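\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hv}{\hat v}

\title{Dispersion of a Neutral Relativistic Plasma\\ in One and One-Half Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relativistic Vlasov Maxwell system with one position variable and two momentum variables, for two species of arbitrary masses and zero total charge. For a single species the charge density need not decay, and whether a neutral plasma disperses has been an open question. For data of any size we prove
\[
\int_0^T\big(\|\rho\|_{L^{7/4}}^7+\|E_1\|_{L^\infty}^5\big)\,dt\le C(1+\delta^2T),
\]
where $\delta$ is the initial spread of the transverse canonical momentum. The case $\delta=0$ is the standard reduced model of laser plasma interaction, and for it the question is settled. Every solution disperses, $E_1$ tends to zero uniformly, and both species expand with one and the same self-similar profile. The proofs rest on a new family of monotone quantities which couple the particles to the full electromagnetic field.
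\end{abstract}

\section{Introduction}

A collisionless plasma of two species, labelled by the sign $\alpha=\pm$ of their charge, is described in one and one-half dimensions by
\begin{equation}\label{RVM}
\left\{
\begin{aligned}
&\partial_tf^\alpha+\hv_1\partial_xf^\alpha+\alpha F\cdot\nabla_vf^\alpha=0,\qquad
F=(E_1+\hv_2B,\;E_2-\hv_1B),\\
&n^\alpha=\int f^\alpha dv,\qquad \rho=n^+-n^-,\qquad j=\sum_\alpha\alpha\int\hv f^\alpha dv,\\
&E_1=\int_{-\infty}^x\rho\,dy,\qquad
\partial_tE_2+\partial_xB=-j_2,\qquad \partial_tB+\partial_xE_2=0 .
\end{aligned}\right.
\end{equation}
The variables are $t\ge0$, $x\in\R$ and $v=(v_1,v_2)\in\R^2$. The masses $m^\pm>0$ are arbitrary, and
\[
\gamma=\sqrt{(m^\alpha)^2+|v|^2},\qquad \hv=v/\gamma .
\]
The dependence of $\gamma,\hv,F$ on the species is not displayed. Unit charges cause no loss of generality: for a species of charge $e$, divide momentum and mass by $|e|$ and multiply the number of particles by $|e|$.

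The initial fields $E_{20},B_0$ belong to $C^1_0(\R)$, and the plasma is neutral:
\[
\int n^+(0,x)\,dx=\int n^-(0,x)\,dx=M>0 .
\]
Put $A=\int_{-\infty}^xB\,dy$, so that $\partial_tA=-E_2$. The canonical momentum $v_2+\alpha A$ is constant along particle paths. We consider two kinds of particle data.

\medskip
\noindent\emph{Warm data.} Here $0\le f_0^\alpha\in C^1_0(\R^3)$, as in \cite{GPS}. Let $\delta$ be the least number such that, for each $\alpha$, the values of $v_2+\alpha A(0,x)$ on the support of $f_0^\alpha$ lie in an interval of length $\delta$. Set $G=\delta\max_\alpha\|f_0^\alpha\|_\infty$.

\medskip
\noindent\emph{Cold data.} Here each species has a single canonical momentum $p^\alpha\in\R$. Then $f^\alpha dv$ is the measure $g^\alpha(t,x,v_1)\,dv_1$ carried by the line $v_2=p^\alpha-\alpha A(t,x)$, and the Vlasov equation becomes
\begin{equation}\label{cold}
\partial_tg^\alpha+\hv_1\partial_xg^\alpha+\alpha(E_1+\hv_2B)\,\partial_{v_1}g^\alpha=0,
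\qquad 0\le g_0^\alpha\in C^1_0(\R^2).
\end{equation}
Set $\delta=0$ and $G=\max_\alpha\|g_0^\alpha\|_\infty$. The word ``cold'' refers only to the transverse direction. The distribution in $(x,v_1)$ and the fields $E_{20},B_0$ are unrestricted. This is the usual reduced model of laser plasma interaction \cite{Bo,CL}, here with mobile ions. It includes a pulse of any intensity incident on a slab with no initial transverse motion.

\medskip
Solutions are global and $C^1$ in both cases (see \cite{GS} and Section 2). The conserved total energy is denoted by $H$, and the data vanish for $|x|\ge C_0$. Unless stated otherwise, $C$ is a positive constant which depends only on $m^\pm,M,H$ and $G$. We write $\|\cdot\|_p$ for the norm of $L^p(\R_x)$.

\begin{theorem}\label{T1}
For all warm or cold data and all $T>0$,
\begin{equation}\label{main}
\int_0^T\Big(\sum_\alpha\|n^\alpha\|_{7/4}^7+\|E_1\|_\infty^5
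+\sum_\alpha\iint|F|^2f^\alpha dv\,dx\Big)dt\le C(1+\delta^2T).
\end{equation}
Moreover, for $T\ge1$, $|c|<1$ and $x_0\in\R$,
\begin{equation}\label{local}
\frac1T\int_0^T\big(|E|^2+B^2\big)(t,x_0+ct)\,dt\le\frac{C}{(1-|c|)^2}\Big(\frac1T+\delta^2\Big)^{2/5}.
\end{equation}
\end{theorem}

\noindent Thus the time average of $\|\rho\|_{7/4}$ is at most $C(T^{-1/7}+\delta^{2/7})$ for every $T$. This should be compared with \cite[Theorem 1.3]{GPS}, which gives solutions with one species for which every $L^p$ norm of $\rho$ stays bounded away from zero. Section 3 proves Theorem \ref{T1}, using the identity of Section 2.

\begin{theorem}\label{T2}
For all cold data and $1<p\le\frac74$,
\[
\int_0^\infty\|n^\pm(t)\|_p^{3p/(p-1)}\,dt<\infty .
\]
Furthermore, for every $R>0$,
\[
\lim_{t\to\infty}\|E_1(t)\|_\infty=0,\qquad
\lim_{t\to\infty}\ \sup_{x\in\R}\int_x^{x+R}n^\pm(t,y)\,dy=0 .
\]
\end{theorem}

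\noindent Compactly supported steady states were excluded, for warm data, in \cite[Theorem 1.5]{GPS}. In the cold model Theorem \ref{T2} excludes every kind of bound state. No positive amount of plasma can remain within a bounded distance of any curve, so travelling waves and time periodic solitons can neither exist nor form. The next result says where the plasma goes.

\begin{theorem}\label{T3}
For all cold data there is a nondecreasing function $V:(0,M)\to(-1,1)$ such that, for both species and every continuous $\varphi$,
\begin{equation}\label{profile}
\lim_{t\to\infty}\int\varphi\Big(\frac xt\Big)\,n^\pm(t,x)\,dx=\int_0^M\varphi(V(s))\,ds .
\end{equation}
It satisfies
\[
(m^++m^-)\int_0^M\frac{ds}{\sqrt{1-V(s)^2}}\le H .
\]
\end{theorem}

\noindent The limit is the same for the two species, however different their masses and initial states may be. Theorems \ref{T2} and \ref{T3} are established in Section 4.

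Since the support grows linearly, uniform decay of $E_1$ does not imply decay of the electrostatic energy. For this we have a second estimate, proved in Section 5.

\begin{theorem}\label{T4}
For cold data let $m=\min(m^+,m^-)$, and let $P(t)$ be the largest value of $|v_2|$ on the supports of $f^\pm(t)$. Then
\begin{equation}\label{quartic}
\int_0^\infty\frac{m^2}{m^2+P(t)^2}\int E_1^4\,dx\,dt\le12H^2 .
\end{equation}
If $P$ is bounded, then $\frac1T\int_T^{2T}\|E_1\|_2^2\,dt\to0$ as $T\to\infty$.
\end{theorem}

\noindent The last assertion applies to all neutral solutions of the one dimensional relativistic Vlasov Poisson system, for which $P=0$.

When there is no transverse field, the term $\delta^2T$ can also be removed for warm data whose transverse momenta are comparable to the rest mass. This is done in Section 6.

\begin{theorem}\label{T5}
Take warm data with $E_{20}=B_0=0$ and $f_0^\pm$ even in $v_2$. Suppose that
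\[
\sqrt{(m^\alpha)^2+v_2^2}\le\sigma^\alpha m^\alpha\ \text{ on the support of }f_0^\alpha,
\qquad \sigma^+\sigma^-<2 .
\]
Then the left side of \eqref{main} is bounded independently of $T$, and the conclusions of Theorem \ref{T2} hold.
\end{theorem}

These results do not settle the neutral problem completely. For warm data with a transverse field we prove decay only down to the level fixed by $\delta$. For cold data the decay of $\|\rho\|_p$ is in the time integrated sense, and that of $\|E_1\|_2$ is in the mean and assumes that $P$ is bounded. Plasmas with more than two species are not treated.

The closest earlier work is that of Glassey, Pankavich and Schaeffer. For the neutral system \eqref{RVM} they bounded the growth of the momentum support \cite{GPS}, and \cite{GPSk} treats the corresponding Vlasov Poisson systems. In \cite{GPSm,GPSq} they obtained space-time bounds on the densities, and decay of the field, for two species Vlasov Poisson systems with one momentum variable. The idea of letting each species interact only with itself, and the exponent $7/4$, come from those papers. We know of no previous decay estimate for \eqref{RVM} in the presence of a transverse field. The reduced model has been studied with a fixed ion background, for which existence is proved in \cite{Bo,CL} and stable periodic equilibria are found in \cite{CL}. The functional of Section 5 is of the type introduced by Bony \cite{Bony}. In three dimensions the asymptotics of small solutions are known (see \cite{Bi,MPB}), and global existence for large data with one species is announced in \cite{OA}.

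The main obstacle in one dimension is that $E_1$ contributes the negative amount $-\frac12E_1^2$ to the momentum flux. Hence the dilation identity has no sign, and compensated integrability \cite{Se} does not apply to the energy momentum tensor. Our remedy is to give each particle a \emph{rank}, namely the amount of its own species lying to its left. The two ranks at a point differ by exactly $E_1$. We spread the energy and momentum of the whole field at that point uniformly over the interval between them. The field terms in the resulting balance law then combine into a sum of squares.

\section{Weighted Conservation Laws}

For warm and for cold data, and for every $h\in C^1(\R^2)$,
\begin{equation}\label{moment}
\partial_t\int hf^\alpha dv+\partial_x\int h\hv_1f^\alpha dv=\alpha\int F\cdot\nabla_vh\;f^\alpha dv .
\end{equation}
In the cold case this holds because the vector field in \eqref{cold} is divergence free in $(x,v_1)$, and $p^\alpha-\alpha A$ changes along its trajectories at the rate $\alpha F_2$. Conservation of canonical momentum, and of $f^\alpha$ or $g^\alpha$ along trajectories, gives two facts at each $(t,x)$:
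\begin{equation}\label{facts}
\begin{gathered}
|v_2-v_2'|\le\delta\ \text{ for } v,v' \text{ in the support of }f^\alpha(t,x,\cdot),\\
\text{the $v_1$ marginal of $f^\alpha dv$ has density at most }G .
\end{gathered}
\end{equation}

Define the ranks
\[
N^\alpha(t,x)=\int_{-\infty}^xn^\alpha(t,y)\,dy\in[0,M].
\]
Then
\begin{equation}\label{rank}
E_1=N^+-N^-,\qquad \partial_xN^\alpha=\int f^\alpha dv,\qquad\partial_tN^\alpha=-\int\hv_1f^\alpha dv .
\end{equation}
By neutrality, the particle densities and all the fields vanish for $|x|\ge C_0+t$. The energy, momentum and momentum flux of the particles and of the field are
\begin{gather*}
(w^\alpha,q^\alpha,\ell^\alpha)=\int(\gamma,\;v_1,\;v_1\hv_1)f^\alpha dv,\\
w^0=\tfrac12(E_1^2+E_2^2+B^2),\qquad q^0=E_2B,\qquad \ell^0=\tfrac12(-E_1^2+E_2^2+B^2).
\end{gather*}
Note that $|q^\alpha|\le w^\alpha$ and $|q^0|\le w^0$. For $c\in\R$ put
\[
h_c=v_1-c\gamma,\qquad L_c=F\cdot\nabla_vh_c=E_1+\hv_2B-c\,\hv\cdot E .
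\]
Then \eqref{moment} and Maxwell's equations give
\begin{equation}\label{balance}
\begin{aligned}
\partial_t(q^\alpha-cw^\alpha)+\partial_x(\ell^\alpha-cq^\alpha)&=\alpha\int L_cf^\alpha dv,\\
\partial_t(q^0-cw^0)+\partial_x(\ell^0-cq^0)&=-\sum_\alpha\alpha\int L_cf^\alpha dv .
\end{aligned}
\end{equation}

Let $\chi\in C^1[0,M]$. With $N_\tau=\tau N^++(1-\tau)N^-$, define
\[
\bar\chi=\int_0^1\chi(N_\tau)\,d\tau,\qquad
\omega^+=\int_0^1\tau\chi'(N_\tau)\,d\tau,\qquad
\omega^-=\int_0^1(1-\tau)\chi'(N_\tau)\,d\tau .
\]
Integration by parts in $\tau$ and the chain rule show that
\begin{equation}\label{omega}
\chi(N^\alpha)-\bar\chi=\alpha E_1\omega^\alpha,\qquad
\nabla_{t,x}\bar\chi=\sum_\alpha\omega^\alpha\nabla_{t,x}N^\alpha .
\end{equation}
The weighted energy density is
\[
w_\chi=\sum_\alpha\chi(N^\alpha)\,w^\alpha+\bar\chi\,w^0,
\]
and $q_\chi,\ell_\chi$ are defined in the same way. For $\chi=1$ these are the total densities $w,q,\ell$, and $H=\int w\,dx$. Below, a prime on a function of $v$ means evaluation at $v'$.

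\begin{lemma}\label{L1}
For every $\chi$ and $c$,
\begin{equation}\label{identity}
\partial_t(q_\chi-cw_\chi)+\partial_x(\ell_\chi-cq_\chi)=\Phi_{\chi,c}
:=\sum_\alpha\Big(\chi'(N^\alpha)K_c^\alpha+\omega^\alpha\int Q_cf^\alpha dv\Big),
\end{equation}
where
\begin{align*}
K_c^\alpha&=\frac12\iint(h_c-h_c')(\hv_1-\hv_1')f^\alpha(v)f^\alpha(v')\,dv\,dv',\\
Q_c&=\tfrac12(1-c\hv_1)E_1^2+\hv_2E_1(B-cE_2)+\tfrac12(1+c\hv_1)(E_2^2+B^2)-(c+\hv_1)E_2B .
\end{align*}
\end{lemma}

\begin{proof}
Multiply the equations \eqref{balance} by $\chi(N^\alpha)$ and $\bar\chi$ respectively, and add. By \eqref{omega} their right sides contribute
\[
\sum_\alpha\alpha\big(\chi(N^\alpha)-\bar\chi\big)\int L_cf^\alpha dv
=\sum_\alpha\omega^\alpha\int E_1L_cf^\alpha dv .
\]
By \eqref{rank}, the derivatives of $\chi(N^\alpha)$ contribute
\[
\chi'(N^\alpha)\Big(\int f^\alpha dv\int h_c\hv_1f^\alpha dv-\int\hv_1f^\alpha dv\int h_cf^\alpha dv\Big)
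=\chi'(N^\alpha)K_c^\alpha ,
\]
and those of $\bar\chi$ contribute
\[
\sum_\alpha\omega^\alpha\int\big[(\ell^0-cq^0)-\hv_1(q^0-cw^0)\big]f^\alpha dv .
\]
Expanding $E_1L_c+(\ell^0-cq^0)-\hv_1(q^0-cw^0)$ gives $Q_c$.
\end{proof}

\begin{lemma}\label{L2}
For $|c|\le1$ we have $Q_c\ge0$. Also
\begin{equation}\label{Q0}
2Q_0=|F|^2+(1-|\hv|^2)B^2\ \ge\ \frac{(m^\alpha)^2}{(m^\alpha)^2+v_2^2}\,E_1^2 .
\end{equation}
For cold data, $\Phi_{\chi,c}\ge0$ whenever $|c|\le1$ and $\chi$ is nondecreasing.
\end{lemma}

\begin{proof}
At $c=\mp1$,
\[
2Q_{\mp1}=(1\pm\hv_1)E_1^2\pm2\hv_2E_1(E_2\pm B)+(1\mp\hv_1)(E_2\pm B)^2 .
\]
These quadratic forms are nonnegative because $\hv_2^2\le1-\hv_1^2$. Since $Q_c$ is affine in $c$, it is nonnegative for $|c|\le1$.

The equality in \eqref{Q0} is a direct expansion. For the inequality, minimize over $B$ in
\[
2Q_0-F_2^2=E_1^2+2\hv_2E_1B+(1-\hv_1^2)B^2
\]
and use $\hv_2^2/(1-\hv_1^2)=v_2^2/((m^\alpha)^2+v_2^2)$.

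For cold data $v_2=v_2'$ in the integral defining $K_c^\alpha$. With $v_2$ fixed and $|c|\le1$, both $h_c$ and $\hv_1$ increase with $v_1$. Hence $K_c^\alpha\ge0$. Finally, $\omega^\alpha\ge0$ when $\chi'\ge0$.
\end{proof}

For warm data $K_c^\alpha$ can be negative. A particle with larger $|v_2|$ is effectively heavier, and may have the larger $v_1$ but the smaller $\hv_1$. This is the origin of the term $\delta^2T$.

\medskip
We close this section with the a priori bounds which make cold solutions global. They are those of \cite{GS}, and local existence follows from the usual iteration. Integrating $\partial_tw+\partial_xq=0$ over a backward light cone gives
\[
\int_0^t(w\mp q)(\tau,x\mp(t-\tau))\,d\tau\le H .
\]
We have $m^\alpha|\hv_2|\le\gamma-|v_1|$ and $(\partial_t\pm\partial_x)(E_2\pm B)=-j_2$, so $E_2$ and $B$ are bounded. Also $|E_1|\le M$. Thus the momenta are bounded on each interval $[0,T]$. There \eqref{moment}, with $h=\hv_2/(1\mp\hv_1)$, yields
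\[
(\partial_t\pm\partial_x)\Big(\partial_x(E_2\pm B)\pm\sum_\alpha\alpha\int hf^\alpha dv\Big)=O(1).
\]
So the fields are Lipschitz in $x$, and \eqref{cold} then bounds the first derivatives of $g^\alpha$ on $[0,T]$.

\section{Space-Time Bounds}

We first bound $K_0^\alpha$ from below. Fix $(t,x)$ and a species with $n=n^\alpha>0$, and drop the index from $f^\alpha$ and $m^\alpha$. Write $k=w^\alpha$. By \eqref{facts}, $n\le2GR+k/R$ for all $R>0$, so
\begin{equation}\label{L2bound}
n^2\le8Gk,\qquad\text{and hence}\qquad \|n^\alpha(t)\|_2^2\le8GH .
\end{equation}

\begin{lemma}\label{L3}
Let $u(v)$ be a real function whose distribution under $f\,dv$ has density at most $G_1$. Then
\[
\iint_{\gamma,\gamma'\le2k/n}(u-u')^2f(v)f(v')\,dv\,dv'\ge\frac{n^4}{512\,G_1^2}.
\]
\end{lemma}

\begin{proof}
The set $\{\gamma\le2k/n\}$ has mass at least $n/2$. For each $v$, the set of $v'$ with $|u-u'|\le n/(8G_1)$ has mass at most $n/4$. So the pairs in the domain of integration with $|u-u'|>n/(8G_1)$ have mass at least $n^2/8$.
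\end{proof}

\begin{lemma}\label{L4}
$K_0^\alpha\ge C^{-1}n^7k^{-3}-C\delta^2n^2$.
\end{lemma}

\begin{proof}
Let $\xi=(v_1,v_2,m)/\gamma$, a unit vector in $\R^3$. Then
\[
(v-v')\cdot(\hv-\hv')=(\gamma\xi-\gamma'\xi')\cdot(\xi-\xi')=\tfrac12(\gamma+\gamma')|\xi-\xi'|^2 .
\]
By \eqref{facts},
\[
|(v_2-v_2')(\hv_2-\hv_2')|\le\delta|\xi-\xi'|\le\tfrac14(\gamma+\gamma')|\xi-\xi'|^2+\frac{\delta^2}{2m}.
\]
Also $|\xi-\xi'|\ge|\xi\times\xi'|\ge m|v_1-v_1'|/(\gamma\gamma')$. Therefore
\[
(v_1-v_1')(\hv_1-\hv_1')\ge\frac{m^2(\gamma+\gamma')}{4(\gamma\gamma')^2}(v_1-v_1')^2-\frac{\delta^2}{2m}.
\]
When $\gamma,\gamma'\le2k/n$, the coefficient of $(v_1-v_1')^2$ is at least $m^2n^3/(16k^3)$. Now apply Lemma \ref{L3} with $u=v_1$.
\end{proof}

Take $\chi(s)=s$ and $c=0$ in Lemma \ref{L1}. Then $\omega^\pm=\frac12$, and
\[
\frac d{dt}\int q_\chi\,dx=\sum_\alpha\int\Big(K_0^\alpha+\frac12\int Q_0f^\alpha dv\Big)dx,
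\qquad\Big|\int q_\chi\,dx\Big|\le MH .
\]
Integrating in time, and using Lemma \ref{L4} and \eqref{L2bound}, we obtain
\begin{equation}\label{raw}
\sum_\alpha\int_0^T\!\!\int\Big(\frac{(n^\alpha)^7}{(w^\alpha)^3}+\int Q_0f^\alpha dv\Big)dx\,dt\le C(1+\delta^2T),
\end{equation}
where the quotient is zero if $n^\alpha=0$. By \eqref{Q0} this controls the last term in \eqref{main}. H\"older's inequality gives
\begin{equation}\label{holder1}
\|n^\alpha\|_{7/4}^7\le\Big(\int w^\alpha dx\Big)^3\int\frac{(n^\alpha)^7}{(w^\alpha)^3}\,dx,
\end{equation}
which controls the first term. For the second, let $\mu=\sqrt{(m^\alpha)^2+v_2^2}\le\gamma$. Since $\partial_xE_1=\rho$,
\begin{equation}\label{holder2}
\tfrac35\|E_1\|_\infty^{5/3}\le\sum_\alpha\iint|E_1|^{2/3}f^\alpha dv\,dx
\le\sum_\alpha\Big(\iint\frac{E_1^2}{\mu^2}f^\alpha dv\,dx\Big)^{1/3}H^{2/3}.
\end{equation}
Cubing this and using \eqref{Q0} and \eqref{raw} completes the proof of \eqref{main}.

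For \eqref{local}, the case $\chi=1$ of \eqref{identity} gives
\[
\frac d{dt}\int_{x_0+ct}^\infty(q-cw)\,dx=(\ell-2cq+c^2w)(t,x_0+ct),
\]
and the integral on the left is at most $2H$ in absolute value. On the other hand,
\begin{align*}
\ell-2cq+c^2w={}&\sum_\alpha\int\gamma(\hv_1-c)^2f^\alpha dv-\tfrac12(1-c^2)E_1^2\\
&+\tfrac14(1-c)^2(E_2+B)^2+\tfrac14(1+c)^2(E_2-B)^2 .
\end{align*}
Hence
\[
(1-|c|)^2\int_0^T(E_2^2+B^2)(t,x_0+ct)\,dt\le8H+\int_0^T\|E_1\|_\infty^2\,dt .
\]
By \eqref{main} and H\"older's inequality the last integral is at most $CT(T^{-1}+\delta^2)^{2/5}$. This gives \eqref{local}, and Theorem \ref{T1} is proved.

\section{Decay and Limiting Profile in the Cold Case}

\subsection*{Proof of Theorem \ref{T2}}

With $\delta=0$, the integral in \eqref{main} converges over $[0,\infty)$. The first assertion follows by interpolating between $\|n^\alpha\|_1=M$ and $\|n^\alpha\|_{7/4}$.

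By \eqref{L2bound}, $|N^\alpha(t,x)-N^\alpha(t,y)|\le C|x-y|^{1/2}$. Since $|\hv_1|\le1$, \eqref{rank} gives
\[
N^\alpha(t,x-r)\le N^\alpha(t+r,x)\le N^\alpha(t,x+r)\qquad(r\ge0).
\]
Thus $\|N^\alpha(t+r)-N^\alpha(t)\|_\infty\le Cr^{1/2}$, and the functions
\[
\|E_1(t)\|_\infty,\qquad \sup_x\big(N^\alpha(t,x+R)-N^\alpha(t,x)\big)
\]
are uniformly continuous in $t$. The first belongs to $L^5(0,\infty)$. The second is at most $R^{3/7}\|n^\alpha\|_{7/4}$, so it belongs to $L^7(0,\infty)$. Both therefore tend to zero.

\subsection*{Proof of Theorem \ref{T3}}

For $0<s<M$ define the position of rank $s$ by
\[
X^\alpha(t,s)=\inf\{x:N^\alpha(t,x)\ge s\}.
\]
The left integral in \eqref{profile} equals $\int_0^M\varphi(X^\pm(t,s)/t)\,ds$. So it suffices to show that $X^\pm(t,s)/t\to V(s)$ at every point of continuity of $V$.

\medskip
\noindent\emph{Step 1: the energy and momentum of each rank converge.} If $\chi$ is nondecreasing, Lemmas \ref{L1} and \ref{L2} show that $\int(q_\chi\pm w_\chi)\,dx$ are nondecreasing in $t$. They are bounded by $2H\|\chi\|_\infty$. Hence they converge, and
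\begin{equation}\label{L1source}
\Phi_{\chi,\pm1}\in L^1\big((0,\infty)\times\R\big).
\end{equation}
Every $C^1$ function is a difference of nondecreasing $C^1$ functions, so both conclusions hold for all $\chi$. Thus there are finite measures $\pi\ge0$ and $\varpi$ on $[0,M]$, with $\pi([0,M])=H$, such that
\[
\int w_\chi\,dx\to\int\chi\,d\pi,\qquad\int q_\chi\,dx\to\int\chi\,d\varpi .
\]
For $|c|<1$ we have $\gamma-cv_1\ge m^\alpha\sqrt{1-c^2}$ and $w^0-cq^0\ge0$. Also $\int\chi(N^\alpha)n^\alpha dx=\int_0^M\chi\,ds$. Testing with $\chi\ge0$ gives $\pi-c\varpi\ge(m^++m^-)\sqrt{1-c^2}\,ds$. Let $\pi_a,\varpi_a$ be the densities of the absolutely continuous parts of $\pi,\varpi$. Then, for almost every $s$,
\begin{equation}\label{lower}
\pi_a(s)-c\,\varpi_a(s)\ge(m^++m^-)\sqrt{1-c^2}\qquad\text{for all }|c|<1 .
\end{equation}

\medskip
\noindent\emph{Step 2: the weighted center of energy.} Subtracting the cases $c=\mp1$ of \eqref{identity} gives
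\[
\partial_tw_\chi+\partial_xq_\chi=\Sigma:=\tfrac12(\Phi_{\chi,-1}-\Phi_{\chi,1}),
\]
so that
\[
\frac d{dt}\int xw_\chi\,dx=\int q_\chi\,dx+\int x\Sigma\,dx .
\]
By \eqref{L1source} and dominated convergence,
\[
\frac1t\int_0^t(C_0+\tau)\int|\Sigma(\tau,x)|\,dx\,d\tau\to0 .
\]
Consequently
\begin{equation}\label{center}
\int\frac xt\,w_\chi\,dx\to\int\chi\,d\varpi .
\end{equation}

\medskip
\noindent\emph{Step 3: identification of the limit.} Define a measure $\lambda_t\ge0$ of mass $H$ on $[0,M]\times\R$ by
\[
\int\psi(s,y)\,d\lambda_t=\int\Big(\sum_\alpha\psi\big(N^\alpha,\tfrac xt\big)w^\alpha
+w^0\int_0^1\psi\big(N_\tau,\tfrac xt\big)d\tau\Big)dx .
\]
On its support,
\begin{equation}\label{supp}
|y|\le1+C_0/t,\qquad|s-N^+(t,ty)|\le\|E_1(t)\|_\infty .
\end{equation}
Let $t_i\to\infty$. After passing to a subsequence, $\lambda_{t_i}$ converges weakly to a measure $\lambda$. By Helly's theorem we may also assume that $X^+(t_i,s)/t_i\to V(s)$ for all $s\in(0,M)$, where $V$ is nondecreasing and $|V|\le1$. By Step 1 and \eqref{center}, the $s$ marginals of $\lambda$ and of $y\lambda$ are $\pi$ and $\varpi$.

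Let $(s,y)$ belong to the support of $\lambda$, and let $0<s_1<s<s_2<M$. There are points $(r_i,y_i)$ in the support of $\lambda_{t_i}$ which tend to $(s,y)$. By \eqref{supp} and Theorem \ref{T2}, $s_1<N^+(t_i,t_iy_i)<s_2$ for large $i$. Hence
\[
X^+(t_i,s_1)\le t_iy_i\le X^+(t_i,s_2),
\]
and so $V(s_1)\le y\le V(s_2)$. Thus $y=V(s)$ if $V$ is continuous at $s$.

It follows that $\varpi=V\pi$ outside a countable set, and therefore $\varpi_a=V\pi_a$ almost everywhere. By \eqref{lower} with $c=0$, $\pi_a>0$. So $V=\varpi_a/\pi_a$ almost everywhere, and this function does not depend on the subsequence. Monotone functions which agree almost everywhere have the same one-sided limits. Therefore $X^+(t,s)/t\to V(s)$ as $t\to\infty$ at each point of continuity of $V$.

With $\varepsilon=\|E_1(t)\|_\infty$ and $\varepsilon<s<M-\varepsilon$, \eqref{rank} gives
\[
X^+(t,s-\varepsilon)\le X^-(t,s)\le X^+(t,s+\varepsilon).
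\]
So $X^-(t,s)/t$ has the same limit.

Finally, \eqref{lower} now reads $\pi_a(1-cV)\ge(m^++m^-)\sqrt{1-c^2}$. Where $|V|=1$, letting $c\to V$ would force $\pi_a=\infty$. Hence $|V|<1$ almost everywhere, and by monotonicity everywhere. The choice $c=V(s)$ gives $\pi_a\ge(m^++m^-)(1-V^2)^{-1/2}$, and integration over $(0,M)$ finishes the proof.

\section{Bounds on the Electrostatic Energy}

The data are cold in this section. Lemma \ref{L2} says that $w+q$ flows only toward higher ranks and $w-q$ only toward lower ranks. We measure the rate at which the two flows cross.

Let $\eta_\varepsilon\ge0$ be a smooth, even mollifier of compact support. For $s\in\R$ set
\[
\chi_s(r)=\int_{-\infty}^{r-s}\eta_\varepsilon,\qquad
a_\pm(t,s)=\int(w_{\chi_s}\pm q_{\chi_s})\,dx,\qquad
\phi_\pm(t,s)=\int\Phi_{\chi_s,\mp1}\,dx .
\]
By Lemmas \ref{L1} and \ref{L2}, $\partial_ta_\pm=\pm\phi_\pm$. The functions $\phi_\pm$ are nonnegative and compactly supported in $s$. Since $-\partial_s\chi_s=\chi_s'\ge0$ and $w^0\pm q^0\ge\frac12E_1^2$,
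\begin{equation}\label{as}
-\partial_sa_\pm\ge\frac12\int\overline{\chi_s'}\,E_1^2\,dx\ge0 .
\end{equation}
Moreover $0\le a_\pm\le H\pm\Pi$, where $\Pi=\int q\,dx$. Thus
\[
J(t)=-\int a_+\partial_sa_-\,ds
\]
satisfies $0\le J\le H^2$, and an integration by parts gives
\begin{equation}\label{Jdot}
J'(t)=\int\big(\phi_+|\partial_sa_-|+\phi_-|\partial_sa_+|\big)\,ds .
\end{equation}
Put $\kappa(t)=m^2/(m^2+P(t)^2)$. As $\Phi_{\chi,c}$ is affine in $c$, \eqref{Q0} yields
\begin{equation}\label{phis}
\phi_++\phi_-=2\int\Phi_{\chi_s,0}\,dx\ge\kappa\int E_1^2(\omega^+n^++\omega^-n^-)\,dx ,
\end{equation}
where $\omega^\pm$ are formed from $\chi_s$.

Fix $t$, and let $I(x)$ be the open interval between $N^-(t,x)$ and $N^+(t,x)$. The substitution $r=N_\tau$ shows that
\[
E_1^2\,\overline{\chi'}=|E_1|\int_{I(x)}\chi'(r)\,dr,\qquad
E_1^2\omega^\pm=\int_{I(x)}|r-N^\mp|\,\chi'(r)\,dr .
\]
So the integrals on the right of \eqref{as} and \eqref{phis} are $(\eta_\varepsilon*\Lambda)(s)$ and $(\eta_\varepsilon*\Gamma)(s)$, where
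\begin{align*}
\Lambda(r)&=\int_{\{x:\,r\in I(x)\}}|E_1|\,dx,\\
\Gamma(r)&=\int_{\{x:\,r\in I(x)\}}\big(|r-N^-|\,n^++|r-N^+|\,n^-\big)dx .
\end{align*}
Integrate \eqref{Jdot} in time and let $\varepsilon\to0$. By Fatou's lemma,
\begin{equation}\label{GL}
\int_0^\infty\kappa(t)\int\Gamma\Lambda\,dr\,dt\le2H^2 .
\end{equation}

Suppose that $N^-(x_0)<r<N^+(x_0)$. On the interval $\{x\le x_0:N^+(x)>r\}$ we have $r\in I(x)$ and $r-N^-(x)\ge r-N^-(x_0)$. The integral of $n^+$ over this interval is $N^+(x_0)-r$. Hence
\[
\Gamma(r)\ge|r-N^-(x_0)|\,|r-N^+(x_0)| .
\]
Interchanging the species gives the same bound when $N^+(x_0)<r<N^-(x_0)$. Therefore
\[
\int\Gamma\Lambda\,dr=\int|E_1|\int_{I(x)}\Gamma(r)\,dr\,dx\ge\frac16\int E_1^4\,dx ,
\]
and \eqref{quartic} follows from \eqref{GL}.

Since $\|E_1\|_2^4\le2(C_0+t)\|E_1\|_4^4$, boundedness of $P$ implies
\[
\int_0^\infty\|E_1\|_2^4\,\frac{dt}{1+t}<\infty .
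\]
The Cauchy--Schwarz inequality on $[T,2T]$ then gives the last assertion of Theorem \ref{T4}.

\section{Decay of Warm Electrostatic Solutions}

Assume the hypotheses of Theorem \ref{T5}. Constants may now depend on $\sigma^\pm$. The system \eqref{RVM} is invariant under a simultaneous change of the signs of $v_2$, $E_2$ and $B$, so by uniqueness $E_2=B=0$ for all time. Hence each particle keeps its effective mass
\[
\mu=\sqrt{(m^\alpha)^2+v_2^2}\in[m^\alpha,\sigma^\alpha m^\alpha].
\]
This allows us to order the particles by mass as well as by charge. Let
\[
u=\frac{v_1}\mu,\qquad d=m^+m^-,\qquad S(t,x)=\sum_\alpha\int_{-\infty}^x\int\mu f^\alpha dv\,dy,
\]
and define the bounded function
\[
Y(t)=\sum_\alpha\iint u\,(\mu S+\alpha dE_1)f^\alpha dv\,dx .
\]
Along a particle path of species $\alpha$,
\[
\dot u=\frac{\alpha E_1}{\mu},\qquad
\frac d{dt}(\mu S+\alpha dE_1)=\sum_\beta\int(\mu\mu'+\alpha\beta d)(\hv_1-\hv_1')f^\beta(v')\,dv' .
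\]
Symmetrizing, and using $\int\rho E_1S\,dx=-\frac12\int E_1^2\,\partial_xS\,dx$, we find
\begin{align}
Y'={}&\frac12\sum_{\alpha,\beta}\iiint(\mu\mu'+\alpha\beta d)(u-u')(\hv_1-\hv_1')f^\alpha(v)f^\beta(v')\,dv\,dv'dx\notag\\
&+\sum_\alpha\iint E_1^2\Big(\frac d\mu-\frac\mu2\Big)f^\alpha dv\,dx .\label{Ydot}
\end{align}

Consider the first line. For every particle $\hv_1=u/\sqrt{1+u^2}$, and $\mu\mu'\ge d$ when $\alpha\ne\beta$. So every term is nonnegative. If $\alpha=\beta$ and $\gamma,\gamma'\le2w^\alpha/n^\alpha$, then $\sqrt{1+u^2}\le\gamma/m^\alpha$ and the mean value theorem give
\[
(u-u')(\hv_1-\hv_1')\ge\Big(\frac{m^\alpha n^\alpha}{2w^\alpha}\Big)^3(u-u')^2 .
\]
The distribution of $u$ under $f^\alpha dv$ has density at most $\sigma^\alpha m^\alpha G$. By Lemma \ref{L3} and \eqref{holder1}, the first line of \eqref{Ydot} is at least $C^{-1}\sum_\alpha\|n^\alpha\|_{7/4}^7$.

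In the second line,
\[
\frac d\mu-\frac\mu2\ge b^\alpha:=\frac d{\sigma^\alpha m^\alpha}-\frac{\sigma^\alpha m^\alpha}2 .
\]
One of the $b^\alpha$ may be negative, but
\[
b^++b^-=\Big(1-\frac{\sigma^+\sigma^-}2\Big)\Big(\frac{m^-}{\sigma^+}+\frac{m^+}{\sigma^-}\Big)>0 .
\]
Since $\int E_1^2\rho\,dx=0$, the second line of \eqref{Ydot} is at least
\[
\int E_1^2(b^+n^++b^-n^-)\,dx=\frac{b^++b^-}2\int E_1^2(n^++n^-)\,dx .
\]
Integrating \eqref{Ydot} therefore gives
\[
\int_0^\infty\Big(\sum_\alpha\|n^\alpha\|_{7/4}^7+\int E_1^2(n^++n^-)\,dx\Big)dt\le C .
\]
Here $|F|=|E_1|$, so together with \eqref{holder2} this bounds the left side of \eqref{main} uniformly in $T$. The proof of Theorem \ref{T2} used only that bound, \eqref{rank} and \eqref{L2bound}, so it applies unchanged. Theorem \ref{T5} follows.

\begin{thebibliography}{99}

\bibitem{Bi} L. Bigorgne, Global existence and modified scattering for the solutions to the Vlasov-Maxwell system with a small distribution function, arXiv:2208.08360.

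\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, Journ\'ees \'Equations aux D\'eriv\'ees Partielles, Saint-Jean-de-Monts, 1987.

\bibitem{Bo} M. Bostan, Mild solutions for the relativistic Vlasov-Maxwell system for laser-plasma interaction, Quart. Appl. Math. 65 (2007), 163--187.

\bibitem{CL} J. A. Carrillo and S. Labrunie, Global solutions for the one-dimensional Vlasov-Maxwell system for laser-plasma interaction, Math. Models Methods Appl. Sci. 16 (2006), 19--57.

\bibitem{GPSm} R. Glassey, S. Pankavich and J. Schaeffer, Decay in time for a one-dimensional two-component plasma, Math. Methods Appl. Sci. 31 (2008), 2115--2132.

\bibitem{GPSk} R. Glassey, S. Pankavich and J. Schaeffer, On long-time behavior of monocharged and neutral plasma in one and one-half dimensions, Kinet. Relat. Models 2 (2009), 465--488.

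\bibitem{GPS} R. Glassey, S. Pankavich and J. Schaeffer, Large time behavior of the relativistic Vlasov Maxwell system in low space dimension, Differential Integral Equations 23 (2010), 61--77.

\bibitem{GPSq} R. Glassey, S. Pankavich and J. Schaeffer, Time decay for solutions to one-dimensional two component plasma equations, Quart. Appl. Math. 68 (2010), 135--141.

\bibitem{GS} R. Glassey and J. Schaeffer, On the ``one and one-half dimensional'' relativistic Vlasov-Maxwell system, Math. Methods Appl. Sci. 13 (1990), 169--179.

\bibitem{MPB} G. Mattingly, S. Pankavich and J. Ben-Artzi, Sharp time decay and scattering of small data solutions to the relativistic Vlasov-Maxwell system, arXiv:2609.29013.

\bibitem{OA} OpenAI, Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system, preprint, 2026, github.com/openai/math.

\bibitem{Se} D. Serre, Compensated integrability. Applications to the Vlasov-Poisson equation and other models of mathematical physics, J. Math. Pures Appl. 127 (2019), 67--88.

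\end{thebibliography}

\end{document}
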